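\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{,}{a}{,}{,}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{An Elementary Proof Of The Spectral Picture Theorem For Rationally Multicyclic Subnormal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{y19} proved that the Fredholm points are dense in the spectrum of a rationally $N$-cyclic subnormal operator, $N>1$, when a certain extension of the operator is pure. His proof depends on Tolsa's theorem on analytic capacity and on Thomson's coloring scheme. We give a short, self-contained proof that uses neither. Its key step is a half-page proof of the inequality behind Thomson's theorem on bounded point evaluations. We also construct directly Yang's irreducible rationally 2-cyclic operators with prescribed spectrum and essential spectrum.
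\end{abstract}

\section{Introduction}

Throughout, $S$ is a bounded subnormal operator on a separable complex Hilbert space $\mathcal H$. We realize its minimal normal extension as the operator $M_z$ of multiplication by $z$ on $\mathcal K=\oplus_i L^2(\mu_i)$, where each $\mu_i\ll\mu:=\mu_1$. The inner product of $\mathcal K$ is
\[
(x,y)=\int\langle x,y\rangle\,d\mu,\qquad \langle x,y\rangle=\sum_i x_i\overline{y_i}\,\frac{d\mu_i}{d\mu},
\]
and $\mu$ is supported in the spectrum $\sigma(S)$; see Chapter II of \cite{conway}. The essential spectrum is $\sigma_e(S)$. An operator is \emph{pure} if it is not normal on any nonzero invariant subspace.

We write $B(\lambda,\delta)$ for an open disk, $\mathbb D=B(0,1)$, and $dA$ for area. Disks are open, and ``a.e.'' refers to area, unless we say otherwise. For a compact set $K$, $\Rat(K)$ denotes the rational functions with no pole in $K$, and $R(K)$ is their uniform closure. Vectors $F_1,\dots,F_N$ \emph{rationally generate} $\mathcal H$ if the sums $\sum r_jF_j$, $r_j\in\Rat(\sigma(S))$, are dense. If $N$ is the least possible number of such vectors, $S$ is \emph{rationally $N$-cyclic}. Using polynomials instead defines \emph{$N$-cyclic} operators.

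\cite{thomson} proved that the polynomials are either dense in $L^2(\mu)$ or have analytic bounded point evaluations. \cite{b06} and \cite{ars} gave other proofs, based on the work of \cite{tolsa} on analytic capacity. That is still the route taken in the recent paper of \cite{putinar}. Building on Thomson's work, \cite{ce93} showed that every pure rationally cyclic subnormal operator satisfies
\[
\clos(\sigma(S)\setminus\sigma_e(S))=\clos(\Int\sigma(S)).\tag{1-1}
\]
\cite{y19} extended (1-1) to the following class.

\begin{Definition}
Let $\psi$ be smooth and compactly supported, and let $\mathcal K_n^\psi$ be the closed span of $\mathcal H,\psi\mathcal H,\dots,\psi^n\mathcal H$. A pure subnormal operator $S$ has \emph{property $(N,\psi)$} if $\mathcal H$ is rationally generated by $N$ vectors, the set $\sigma(S)\cap\{\bar\partial\psi=0\}$ has area zero, and $M_z|_{\mathcal K_{N-1}^\psi}$ is pure.
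\end{Definition}

We do not require $N$ to be minimal, so both the $N$-cyclic and the rationally $N$-cyclic cases are covered. Our purpose is to give a simple proof of the main theorem of \cite{y19}, which is Theorem 2 there.

\begin{Theorem}\label{T1}
If $N>1$ and $S$ has property $(N,\psi)$, then there are bounded open sets $U_1,\dots,U_N$, some possibly empty, such that $\operatorname{ind}(S-\lambda)=-i$ on $U_i$ and
\[
\sigma_e(S)=\bigcup_{i=1}^N\partial U_i,\qquad \sigma(S)=\bigcup_{i=1}^N\clos(U_i).
\]
In particular, $\sigma(S)=\clos(\sigma(S)\setminus\sigma_e(S))=\clos(\Int\sigma(S))$.
\end{Theorem}

The original proof has two difficult parts. The first is an appeal to Theorem 2 of \cite{y18}, which rests on Tolsa's theorem and on Lemma B of \cite{ars}, itself proved by Thomson's coloring scheme. We replace all of this by Lemma \ref{L1}. The inequality in that lemma is a known consequence of those results. Its proof, by an explicit multiplier and Montel's theorem, appears to be new. The second part is a recursion through the minors of a matrix of transforms, with a long regularization argument. We replace it by a single maximal choice in Lemma \ref{L4}. Apart from basic facts about subnormal and Fredholm operators, we use only Lebesgue differentiation, Weyl's lemma and elementary function theory.

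Several ingredients are kept from \cite{y19}: the transforms (3-1), the idea that a rank defect in their matrix produces analytic coefficients, the use of purity in Lemma \ref{L2}, and the closed range estimate in Lemma \ref{L5}. Fractional powers had been linked to Thomson's problem by \cite{tw84}, who reduced it to showing that $\sqrt{z-\lambda}$ is a mean limit of polynomials when there are no bounded point evaluations.

For completeness we also reprove the companion result, Theorem 1 of \cite{y19}. It shows that (1-1) can fail without the extra purity hypothesis: take $K=\clos(\mathbb D)$ and $K_e=\partial\mathbb D\cup\clos(\frac12\mathbb D)$.

\begin{Theorem}\label{T2}
Suppose that $R(K)$ has exactly one nontrivial Gleason part $\Omega$, that $K=\clos(\Omega)$, and that $K_e$ is compact with $\partial K\subset K_e\subset K$. Then some irreducible rationally 2-cyclic subnormal operator $S$ has $\sigma(S)=K$, $\sigma_e(S)=K_e$, and index $-1$ on $K\setminus K_e$. If $\mathbb C\setminus K$ is connected, this operator is 2-cyclic.
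\end{Theorem}

Sections 2 and 3 contain the whole proof of Theorem \ref{T1}. Section 4 is independent of them and proves Theorem \ref{T2}.

\section{Bounded Point Evaluations From Cauchy Transforms}

The Cauchy transform $\mathcal C\eta(\lambda)=\int(z-\lambda)^{-1}d\eta(z)$ of a finite compactly supported complex measure $\eta$ converges absolutely a.e. In the sense of distributions, and for every disk $D$ of radius $\delta$,
\[
\bar\partial\,\mathcal C\eta=-\pi\eta,\qquad \int_D|\mathcal C\eta|\,dA\le2\pi\delta\|\eta\|.\tag{2-1}
\]

\begin{Lemma}\label{L1}
Suppose that $u=\mathcal C\eta$ does not vanish a.e.\ on an open set $V$. Then there are a disk $D\subset V$ and a constant $C$ such that
\[
\sup_D|f|\le C\int_V|fu|\,dA\quad\text{for every $f$ analytic on $V$.}
\]
\end{Lemma}

\begin{proof}
Almost every $\lambda$ is a Lebesgue point of $u$ and satisfies $|\eta|(B(\lambda,\delta))=O(\delta^2)$ as $\delta\to0$. Fix such a point $\lambda\in V$ with $u(\lambda)\ne0$, and normalize so that $u(\lambda)=1$.

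Suppose the lemma is false. Then for each large $n$ there are $\lambda_n\in B(\lambda,1/n)$ and $f_n$ analytic on $V$ with $f_n(\lambda_n)=1$ and $\int_V|f_nu|\,dA\le n^{-3}$. For $z\in\mathbb D$ put
\[
u_n(z)=u(\lambda_n+z/n),\qquad g_n(z)=f_n(\lambda_n+z/n).
\]
The measure $\bar\partial u_n$ on $\mathbb D$ has norm at most $\pi n|\eta|(B(\lambda,2/n))$. Hence
\[
\int_{\mathbb D}|u_n-1|\,dA\to0,\qquad\|\bar\partial u_n\|\to0,\qquad\int_{\mathbb D}|g_nu_n|\,dA\to0.\tag{2-2}
\]

Since $g_n(0)=1$, the function $(g_n-1)/z$ has an analytic primitive $h_n$ on $\mathbb D$. Define
\[
w_n=|z|^{3/2}\exp\left(\tfrac34(\overline{h_n}-h_n)\right).
\]
Then $w_n\in C^1(\mathbb D)$, $|w_n|=|z|^{3/2}$, and for $z\neq0$
\[
\bar\partial w_n=\tfrac34w_n\left(1/\bar z+\overline{h_n'}\right)=\tfrac34w_n\,\overline{g_n}/\bar z.
\]
Thus $|\bar\partial w_n|\le|g_n|$. By (2-2), the measures
\[
\eta_n=\bar\partial(w_nu_n)=w_n\bar\partial u_n+u_n\bar\partial w_n
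\]
on $\mathbb D$ tend to zero in norm. By (2-1) and Weyl's lemma, $v_n=w_nu_n+\pi^{-1}\mathcal C\eta_n$ agrees a.e.\ with an analytic function on $\mathbb D$, and
\[
\int_{\mathbb D}\left||v_n|-|z|^{3/2}\right|dA\le\int_{\mathbb D}|u_n-1|\,dA+2\|\eta_n\|\to0.
\]
The $v_n$ are therefore bounded in $L^1(\mathbb D)$ and form a normal family. A subsequential limit $v$ is analytic on $\mathbb D$ and satisfies $|v|=|z|^{3/2}$. This is impossible, because the order of a zero is an integer.
\end{proof}

\begin{Remark}
Lemma \ref{L1} contains Thomson's existence theorem. If $0\ne g\in L^2(\mu)$ and $\eta=g\mu$ annihilates the polynomials, then $p\,\mathcal C\eta=\mathcal C(p\eta)$ a.e.\ for every polynomial $p$. Taking $V$ to be a large disk and using (2-1), we get $\sup_D|p|\le C\|p\|_{L^2(\mu)}$.
\end{Remark}

\section{Spectral Picture Under Property $(N,\psi)$}

In this section $S$ has property $(N,\psi)$ with $N\ge1$. We regard the generators as a row $F=(F_1,\dots,F_N)$. The letter $r$ always denotes a column of $N$ functions in $\Rat(\sigma(S))$, so the vectors $Fr=\sum r_jF_j$ are dense in $\mathcal H$. Constants $C$ never depend on $r$.

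Given $G\in\mathcal K\ominus\mathcal K_{N-1}^\psi$, let $\nu$ be the row of measures $\nu_j=\langle F_j,G\rangle\mu$, and define rows
\[
c_k(\lambda)=\int_{z\ne\lambda}\frac{(\psi(z)-\psi(\lambda))^k}{z-\lambda}\,d\nu(z),\qquad0\le k\le N-1.\tag{3-1}
\]
For $k\ge1$ the kernel is bounded, since $\psi$ is bounded and Lipschitz. So $c_k$ is bounded and, by dominated convergence, continuous at every point that is not an atom of $\mu$. For $k\ge1$ the numerator also kills the point mass $\bar\partial_\lambda(z-\lambda)^{-1}$, and Fubini's theorem gives
\[
\bar\partial c_0=-\pi\nu,\qquad\bar\partial c_k=-k(\bar\partial\psi)\,c_{k-1}\quad(k\ge1).\tag{3-2}
\]

The vector $G$ is orthogonal to $(\psi-\psi(\lambda))^k\mathcal H$. If $\lambda\notin\sigma(S)$, then $F_j/(z-\lambda)\in\mathcal H$, so $c_k(\lambda)=0$. If $\lambda\in\sigma(S)$, then $F(r-r(\lambda))/(z-\lambda)\in\mathcal H$, so
\[
c_k(\lambda)r(\lambda)=\int_{z\neq\lambda}\frac{(\psi(z)-\psi(\lambda))^k}{z-\lambda}\langle Fr,G\rangle\,d\mu
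\]
(for a.e.\ $\lambda$ when $k=0$). Hence, on any disk $D\subset\sigma(S)$,
\[
\int_D|c_0r|\,dA\le C\|Fr\|,\qquad\sup_D|c_kr|\le C\|Fr\|\quad(k\ge1).\tag{3-3}
\]

\begin{Lemma}\label{L2}
Let $q$ be a column of bounded analytic functions on an open set $V$. If $c_{N-1}q=0$ a.e.\ on $V$ for every $G$, then $Fq=0$ $\mu$-a.e.\ on $V$.
\end{Lemma}

\begin{proof}
Suppose $k\ge1$ and $c_kq=0$ a.e.\ on $V$. Then $(\bar\partial\psi)c_{k-1}q=0$ a.e.\ on $V$, by (3-2). Since $\bar\partial\psi\ne0$ a.e.\ on $\sigma(S)$ and $c_{k-1}=0$ off $\sigma(S)$, we get $c_{k-1}q=0$ a.e.\ on $V$. Descending to $c_0q=0$ and applying $\bar\partial$ once more gives $\nu q=0$ on $V$. So $\chi_VFq$ lies in
\[
\{y\in\mathcal K:\ \langle y,G\rangle=0\ \ \mu\text{-a.e.\ for every }G\perp\mathcal K_{N-1}^\psi\}.
\]
This closed subspace reduces $M_z$ and is contained in $\mathcal K_{N-1}^\psi$. By purity it is zero.
\end{proof}

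Call a row $a$ of $N$ analytic functions on a disk $D\subset\sigma(S)$ \emph{admissible} if $\sup_D|ar|\le C\|Fr\|$ for all $r$. Taking $r$ constant shows that admissible rows are bounded. Linear combinations of admissible rows, with bounded analytic coefficients, are admissible.

\begin{Lemma}\label{L3}
Let $D\subset\sigma(S)$ be a disk. If for some $G$ the rows $c_0,\dots,c_{N-1}$ are linearly independent on a subset of $D$ of positive area, then $(1,0,\dots,0)$ is admissible on a subdisk of $D$.
\end{Lemma}

\begin{proof}
Let $\Delta$ be the determinant of these rows. By multilinearity and Vandermonde's formula, for a.e.\ $\lambda$,
\[
\Delta(\lambda)=\int\frac{W\,d\nu_1(z_1)\cdots d\nu_N(z_N)}{\prod_j(z_j-\lambda)},\qquad W=\prod_{i<j}(\psi(z_j)-\psi(z_i)).
\]
Where the $z_j$ are distinct, partial fractions give
\[
\frac{W}{\prod_j(z_j-\lambda)}=\sum_j\frac{W_j}{z_j-\lambda},\qquad W_j=\frac{W}{\prod_{i\ne j}(z_i-z_j)}.
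\]
Elsewhere $W=0$, and we put $W_j=0$. Each $W_j$ is bounded because $\psi$ is Lipschitz. Integrating out the variables other than $z_j$ in the $j$th term, we see that $\Delta=\mathcal C\eta$ for a finite compactly supported measure $\eta$.

By Cramer's rule, $\Delta r_1=\sum_k\gamma_k\,c_kr$, where the $\gamma_k$ are the cofactors of the first column. Here $\gamma_0$ is bounded, and $|\gamma_k|\le C|c_0|$ for $k\ge1$. So (3-3) gives $\int_D|\Delta r_1|\,dA\le C\|Fr\|$. Now apply Lemma \ref{L1} with $u=\Delta$ and $f=r_1$.
\end{proof}

\begin{Lemma}\label{L4}
Every disk $V\subset\sigma(S)$ contains a disk $D$ on which there is an $N\times N$ matrix $\Pi$ with admissible rows such that $F=F\Pi$ $\mu$-a.e.\ on $D$.
\end{Lemma}

\begin{proof}
Let $d\in\{0,\dots,N\}$ be the largest number for which some disk $D\subset V$ carries $d$ admissible rows that are independent at some point. Shrink $D$, renumber the $F_j$, and multiply on the left by the inverse of a $d\times d$ block. We may then assume that these rows form a matrix $(I_d\ \ X)$. By the maximality of $d$,
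\[
\begin{gathered}
\text{an admissible row on a subdisk of $D$}\\
\text{is zero if its first $d$ entries are zero.}
\end{gathered}\tag{3-4}
\]
Put
\[
\Pi=\begin{pmatrix}I_d&X\\0&0\end{pmatrix},\qquad Q=I_N-\Pi.
\]
The first $d$ columns of $Q$ vanish. Fix $G$ and let $b_k=c_kQ$. By Lemma \ref{L2}, applied to the columns of $Q$, it suffices to show that $b_{N-1}=0$ a.e.\ on $D$.

For $k\ge1$, (3-2), (3-3) and the admissibility of the rows of $\Pi$ give
\[
\bar\partial b_k=-k(\bar\partial\psi)\,b_{k-1},\qquad\sup_D|b_kr|\le C\|Fr\|.\tag{3-5}
\]
Moreover, $b_0,\dots,b_{N-1}$ are dependent a.e.\ on $D$. If $d\ge1$, this is because their first entries vanish. If $d=0$, it follows from Lemma \ref{L3} and (3-4).

Suppose that $b_{N-1}$ is not zero a.e. Let $m$ be the least index such that $b_m,\dots,b_{N-1}$ are independent on a set of positive area, and let $Y$ be the matrix with these rows. Then $m\ge1$, so $Y$ is bounded and is continuous off a countable set. Choose a point of continuity at which some maximal square submatrix $Y_0$ of $Y$ is invertible. On a small disk $D'\subset D$ about this point, $Y_0$ takes its values in a compact convex set of invertible matrices.

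By the minimality of $m$, the row $b_{m-1}$ lies in the row space of $Y$ a.e.\ on $D'$. So (3-5) gives $\bar\partial Y=\Theta Y$ a.e.\ on $D'$ for some matrix function $\Theta$. In particular $\bar\partial Y_0=\Theta Y_0$, and therefore
\[
\bar\partial(Y_0^{-1}Y)=Y_0^{-1}\left(\bar\partial Y-(\bar\partial Y_0)Y_0^{-1}Y\right)=0\quad\text{on }D'.
\]
The first equality holds in the sense of distributions, by mollification. Indeed, the mollified $Y$ converge boundedly a.e., their $\bar\partial$-derivatives converge in $L^1_{loc}$, and the mollified $Y_0$ stay in the same convex set.

By Weyl's lemma, $Y_0^{-1}Y$ agrees a.e.\ with an analytic matrix. Its rows are admissible by (3-5), they are nonzero, and their first $d$ entries vanish. This contradicts (3-4).
\end{proof}

\begin{Lemma}\label{L5}
For every $\lambda$ we have $\ker(S-\lambda)=0$ and $\dim\ker(S-\lambda)^*\le N$. Every disk in $\sigma(S)$ contains a point $\lambda$ at which $S-\lambda$ is Fredholm.
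\end{Lemma}

\begin{proof}
A pure operator has no eigenvalues. For $\lambda\in\sigma(S)$ we have $Fr-Fr(\lambda)\in\Ran(S-\lambda)$. So this range and $F_1,\dots,F_N$ together span a dense subspace, which bounds $\dim\ker(S-\lambda)^*$.

Let $D=B(\lambda,\delta)$ and $\Pi$ be given by Lemma \ref{L4}, and let $x=Fr$. Admissibility, applied to the column $(z-\lambda)r$, and the maximum principle give
\[
\sup_D|\Pi r|=\delta^{-1}\sup_D|(z-\lambda)\Pi r|\le C\|(S-\lambda)x\|.
\]
Since $x=F\Pi r$ $\mu$-a.e.\ on $D$, it follows that $\|\chi_Dx\|\le C\|(S-\lambda)x\|$. Trivially $\|(1-\chi_D)x\|\le\delta^{-1}\|(S-\lambda)x\|$. Thus $S-\lambda$ is bounded below, and hence Fredholm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first show that $\Int\sigma(S)$ is dense in $\sigma(S)$. If it is not, some disk $V$ centered at a point $\lambda\in\partial\sigma(S)$ misses $\Int\sigma(S)$. For every $G$, the row $c_{N-1}$ vanishes on the dense subset $V\setminus\sigma(S)$ of $V$. Since $N>1$, it is continuous off a countable set, so it vanishes a.e.\ on $V$. Lemma \ref{L2}, with constant columns $q$, shows that $F=0$ $\mu$-a.e.\ on $V$. Then every element of $\mathcal H$ vanishes on $V$, and $S-\lambda$ is bounded below. This cannot happen at a boundary point of the spectrum.

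Let $U_i$ be the bounded open set where $S-\lambda$ is Fredholm of index $-i$. By Lemma \ref{L5}, $\sigma(S)\setminus\sigma_e(S)=\bigcup_{i=1}^NU_i$, and the closure of this set contains $\Int\sigma(S)$. Hence $\sigma(S)=\bigcup_i\clos(U_i)$, and so $\sigma_e(S)\subset\bigcup_i\partial U_i$. Conversely, $\partial U_i\subset\sigma_e(S)$ because the index is locally constant.
\end{proof}

\begin{Remark}
For $N=1$, with $\psi=\bar z$ near $\sigma(S)$, Lemma \ref{L5} proves the result (1-1) of \cite{ce93}.
\end{Remark}

\section{Irreducible Rationally 2-Cyclic Operators With Prescribed Spectral Picture}

Let $K$, $K_e$ and $\Omega$ be as in Theorem \ref{T2}. Starting from a representing measure is the method of \cite{ot80} and \cite{m88}. Adding point masses, and finding a second generator by interpolation, are ideas of \cite{y19}. A rank one perturbation replaces his use of dual operators. His construction assumes $\Int K\ne\emptyset$ and exhibits two generators. We also treat the case of empty interior, and we check that one generator is not enough.

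We use three standard facts; see Chapters II and VI of \cite{gamelin} and \cite{phelps}. Call a linear functional $\ell$ on $R(K)$ positive if $\re f\ge0$ implies $\re\ell(f)\ge0$.
\begin{itemize}
\item If $z,z'$ lie in one Gleason part, then $f\mapsto f(z)-\theta f(z')$ is positive for some $\theta>0$.
\item Every positive functional is given by a positive measure carried by the peak points.
\item Peak points lie in $\partial K$ and form one-point parts.
\end{itemize}

Choose a dense sequence $\{z_n\}$ in $\Omega$ with $z_1\ne z_2$. Represent $f(z_n)$ and $f(z_1)-\theta_nf(z_n)$ by such measures $\nu_n$ and $\nu_n'$, and let $\nu=\sum_{n\ge1}2^{-n}(\theta_n\nu_n+\nu_n')$. This is a representing measure for $z_1$, carried by $\partial K\setminus\Omega$. Let $S_0$ be multiplication by $z$ on the closure $\mathcal H_0$ of $\Rat(K)$ in $L^2(\nu)$. Evaluation at each $z_n$ is bounded on $\mathcal H_0$, so $\sigma(S_0)=K$.

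The identity $\int f^2d\nu=(\int f\,d\nu)^2$ extends from $\Rat(K)$ to $\mathcal H_0$. Hence \emph{every real-valued function in $\mathcal H_0$ is constant}. Since $\nu$ is not a point mass, $S_0$ has no eigenvalues, and so $\partial K\subset\sigma_e(S_0)$. For $\lambda\in\Int K$, the operator $S_0-\lambda$ is bounded below and $\mathcal H_0=\Ran(S_0-\lambda)\dotplus\mathbb C1$. Thus $\sigma_e(S_0)=\partial K$, and the index is $-1$ on $\Int K$. Inverting $(h,c)\mapsto(S_0-\lambda)h+c$ shows that $f\mapsto f(\lambda)$ extends to a bounded functional on $\mathcal H_0$ that depends analytically on $\lambda\in\Int K$.

Recall also that a projection commuting with a subnormal operator extends to a projection commuting with its minimal normal extension. Indeed, $(\bar z^mx,\bar z^ny)=(z^nx,z^my)=0$ when $x$ and $y$ lie in orthogonal reducing subspaces.

Suppose now that $\Int K\ne\emptyset$. Take distinct points $\lambda_n\in\Int K$ and numbers $\epsilon_n$ such that
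\[
\partial K\cup\{\text{cluster points of }\{\lambda_n\}\}=K_e,\qquad0<\epsilon_n\le2^{-n}\operatorname{dist}(\lambda_n,\partial K).\tag{4-1}
\]
Identify $L^2(\nu+\sum2^{-n}\delta_{\lambda_n})$ with $L^2(\nu)\oplus\ell^2$, and define
\[
J(f,a)=\Big(f+\sum_n\frac{\epsilon_na_n}{z-\lambda_n},\ a\Big),\qquad(f,a)\in\mathcal H_0\oplus\ell^2.
\]
This map is bounded and bounded below. Let $\mathcal H=\Ran J$.

\begin{Lemma}\label{L6}
The operator $S=M_z|_{\mathcal H}$ is irreducible, has two rational generators, and has the spectrum, essential spectrum and index required in Theorem \ref{T2}.
\end{Lemma}

\begin{proof}
Let $\Lambda=\operatorname{diag}(\lambda_n)$, with eigenvectors $e_n$. We have $M_zJ=JT$, where
\[
T(f,a)=\Big(S_0f+\sum_n\epsilon_na_n,\ \Lambda a\Big).
\]
So $S$ is similar to $T$, which is triangular and is a rank one perturbation of $S_0\oplus\Lambda$. Hence $\sigma(S)\subset K$, $\sigma_e(S)=K_e$, and the index is $-1$ on $K\setminus K_e$. It follows that $\sigma(S)=K$.

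For $k\le m$, take polynomials $p_{km}$ with $p_{km}(\lambda_i)=\delta_{ik}$ for $i\le m$. Choose $0<\beta_n\le2^{-n}$ so that $\beta_n|p_{km}(\lambda_n)|\le2^{-n}$ whenever $k\le m<n$. Then $p_{km}(\Lambda)\beta\to\beta_ke_k$ as $m\to\infty$, so $\beta$ is cyclic for $\Lambda$. Therefore $(1,0)$ and $(0,\beta)$ are rational generators for $T$.

Clearly $M_z$ is the minimal normal extension of $S$, so a projection commuting with $S$ is multiplication by some $\chi_E$. Applying it to $(1,0)$ gives $\chi_E\in\mathcal H_0$. Passing to the complement if necessary, we may thus assume $\nu(E)=0$. If $\lambda_n\in E$, then $(0,e_n)=\chi_EJ(0,e_n)\in\mathcal H$. This forces $(z-\lambda_n)^{-1}\in\mathcal H_0$, contrary to $1\notin\Ran(S_0-\lambda_n)$. So the projection is zero.
\end{proof}

\begin{Lemma}\label{L7}
The $\lambda_n$ and $\epsilon_n$ can be chosen so that (4-1) holds and $S$ is not rationally cyclic.
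\end{Lemma}

\begin{proof}
Fix a component $U$ of $\Int K$, a point $\zeta\in U$, and a sequence $\{t_j\}$ in $K_e\cap\clos(\Int K)$ that clusters at every point of this set. We proceed in stages.

At stage $j$, suppose that $\lambda_n$ and $\epsilon_n$ have been chosen for $n\le m$. Consider the functions
\[
g_m=f+\sum_{n\le m}\frac{\epsilon_na_n}{z-\lambda_n}\quad\text{with }\|f\|\le1,\ |a_n|\le1,\ |g_m(\zeta)|\ge1/j.\tag{4-2}
\]
They form a compact family of nonzero analytic functions on the connected set $U\setminus\{\lambda_1,\dots,\lambda_m\}$. So there are $\tau_j\in(0,1]$ and finitely many closed disks in this set, all within $1/j$ of $\partial U$, such that each function (4-2) has modulus greater than $\tau_j$ on one of the disks.

Append to the sequence $\{\lambda_n\}$ one new point inside each disk, and one new point of $\Int K$ within $1/j$ of $t_j$. Choose them different from $\zeta$ and off all the boundary circles used so far. Take the new $\epsilon_n$ so small that
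\[
\epsilon_n\le2^{-n}\min(\tau_1,\dots,\tau_j)\,|z-\lambda_n|
\]
for $z$ on those circles and for $z\in\partial K\cup\{\zeta\}$. The resulting sequences satisfy (4-1).

Suppose that $x=J(f,a)$ is a rational generator, with $\|f\|,\|a\|\le1$. Let $g=\lim g_m$, defined at $\zeta$ and on the circles. At these points $\lambda$, the functionals $J(f,a)\mapsto g(\lambda)$ are nonzero, are bounded uniformly on each circle, and turn $S$ into multiplication by $\lambda$. The functional $J(f,a)\mapsto a_n$ does the same at $\lambda_n$. Hence $g(\zeta)\ne0$ and $a_n\ne0$ for all $n$. Choose $r_i\in\Rat(K)$ with $r_ix\to(1,0)$. Then $r_i(\lambda_n)\to0$ for each $n$, and $r_ig\to1$ uniformly on each circle.

At a sufficiently late stage $j$, the function $g_m$ belongs to the family (4-2). So on the boundary of one of the disks of that stage, $|g-g_m|\le\tau_j<|g_m|$, and hence $\re(g_m/g)>1/2$. For large $i$ we get $\re(r_ig_m)\ge1/2$ on that boundary, and therefore on the whole disk. But the disk contains some $\lambda_n$, and $r_i(\lambda_n)\to0$. This is a contradiction.
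\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\Int K\ne\emptyset$, apply Lemmas \ref{L6} and \ref{L7}. If $\Int K=\emptyset$, then $K_e=K$. In this case let $S$ be the restriction of the normal operator $M_z\oplus M_z\oplus z_1\oplus z_2$ to
\[
\{(f,g,f(z_1),f(z_2)+g(z_2)):\ f,g\in\mathcal H_0\}\subset L^2(\nu)^2\oplus\mathbb C^2.
\]
Then $S$ is similar to $S_0\oplus S_0$. So $\sigma(S)=\sigma_e(S)=K$, and $S$ has two rational generators. It cannot have just one, since $\dim\ker(S-z_1)^*=2$.

Because $\nu(\{z_1,z_2\})=0$, this normal extension is minimal. A projection commuting with $S$ therefore acts as a Hermitian matrix function $P$ on $L^2(\nu)^2$, and as a scalar on each of the last two coordinates. Taking $f$ and $g$ constant shows that the entries of $P$ lie in $\mathcal H_0$. So do their conjugates, and hence $P$ is constant. The last two coordinates then show that $(1,0)$ and $(1,1)$ are left eigenvectors of $P$. They are independent and not orthogonal, so $P$ is scalar. Thus $S$ is irreducible.

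Finally, if $\mathbb C\setminus K$ is connected, Runge's theorem shows that rational generators are polynomial generators.
\end{proof}

\end{document}
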